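\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hs}{\mathsf{H}}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{A note on majorization and the choice of normalization
for Jack polynomials and Heckman--Opdam functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a four-point inequality for the Heckman--Opdam functions of
any reduced root system with multiplicities $k\ge1$. It determines all
normalizations of Jack polynomials for which the
Cuttler--Greene--Skandera inequality holds, and the bound $k\ge 1$
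is sharp. It also settles the Chen--Khare--Sahi conjecture on Macdonald
polynomials in the Heckman--Opdam limit with $k\ge1$, and the same
method settles the Whittaker limit.
\end{abstract}

\section{Introduction}

Majorization inequalities, which go back to Muirhead, compare
normalized symmetric polynomials whose labels are comparable in the
dominance order. They have the form
\begin{equation}
\frac{P_\kappa(z)}{P_\kappa(v)}\ge\frac{P_\nu(z)}{P_\nu(v)}\,,
\qquad \kappa\ge\nu\,,
\label{maj}
\end{equation}
where $z\in\R^n_{>0}$ is variable and $v$ is a base point. For Schur
polynomials and $v=1^n$, this was conjectured by Cuttler, Greene, and
Skandera \cite{CGS} and proved in \cite{Sra,AM}. McSwiggen and Novak
\cite{MN} extended it to spherical functions. McSwiggen and Sahi
\cite{MS} proved it for Jack polynomials with $v=1^n$, and for
Macdonald polynomials when $v$ is the principal specialization and
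$z$ ranges over a lattice.

In all these cases $P_\kappa(v)$ is given by a product formula.
Chen, Khare, and Sahi \cite{CKS} conjectured \eqref{maj} for Macdonald
polynomials with $v=1^n$, where there is no such formula, and proved
several cases, including that of two-part partitions.
Put $q=e^{-\ep}$, $t=q^k$, $\kappa\sim x/\ep$, $z=e^{\ep\la}$, and let
$\ep\to0$, as in \cite{BG}. The left-hand side of \eqref{maj} tends to
\begin{equation}
F_\la(x)/F_0(x)\,,
\label{lim}
\end{equation}
where $F$ is the Heckman--Opdam hypergeometric function. Thus the
conjecture predicts that \eqref{lim} increases with $x$ in the
dominance order. For $t=0$ there is a similar limit \cite{BC}, leading
to Whittaker functions.

Theorem \ref{T1} below is a single inequality, symmetric in $\la$ and
$x$, which allows an arbitrary base point in either variable. It holds
for all reduced root systems with $k\ge1$. It contains the
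monotonicity of \eqref{lim}. For Jack polynomials with $k\ge 1$, and
for $z$ and $v$ arranged in decreasing order, it shows that
\eqref{maj} holds for all $\kappa\ge\nu$ precisely when
\begin{equation}
z_1/v_1\ge z_2/v_2\ge\dots\ge z_n/v_n\,.
\label{zv}
\end{equation}
For every $k<1$ this criterion is false, see Theorem \ref{T2}, although
the case $v=1^n$ survives by \cite{MS}. The criterion appears to be new
even for Schur polynomials. The nearest earlier result with a movable
base point that we know of is due to Khare and Tao \cite{KT}: the ratio
$s_\kappa/s_\nu$ increases in each variable if $\kappa\supset\nu$.

Whittaker functions are treated in Theorem \ref{T3}. As an application,
we show that the partition function of the O'Connell--Yor polymer is
stochastically Schur-convex in the drifts.

The proof cuts a Feynman--Kac integral into finitely many Gaussian
steps, as Brascamp and Lieb \cite{BL} did to establish log-concavity.
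We propagate through these steps a sign condition on the Hessian which
is adapted to the dominance order. Measures are compared by coupling
their dynamics, an idea of Holley \cite{Ho}, see also \cite{HP}.

We stress that the conjecture of \cite{CKS} is proved here only in
the two limits described above. We do not prove it for fixed
$q\ne t$, nor do we prove the monotonicity of \eqref{lim} for $k<1$
in rank greater than one.

\section{Rank one}

\subsection{}

It is instructive to begin with one variable, where everything is
classical. Here $F_\la$ is the even solution of
$$
F''+2k\coth x\;F'=(\la^2-k^2)\,F\,,\qquad F(0)=1\,,
$$
and it is positive for real $\la$.

\begin{Proposition}
If $k>0$, $\la\ge\mu\ge0$, and $x\ge y\ge0$, then
$$
F_\la(x)\,F_\mu(y)\ge F_\la(y)\,F_\mu(x)\,.
$$
\end{Proposition}

\begin{proof}
The function $\sinh^{2k}x\,(F_\la'F_\mu-F_\la F_\mu')$ vanishes at
$x=0$ and has derivative
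$(\la^2-\mu^2)\sinh^{2k}x\,F_\la F_\mu\ge0$. Hence $F_\la/F_\mu$
is nondecreasing.
\end{proof}

\subsection{}

In higher rank, ``$\ge$'' has two natural meanings, given by the
Weyl chamber and by the cone spanned by the positive roots. The
exponential $e^{(\la,x)}$ shows how to choose between them. It satisfies
the above inequality exactly when $(\la-\mu,x-y)\ge0$. So the two
differences should lie in dual cones, and the two cones just named
are dual to each other.

\section{Heckman--Opdam functions}

\subsection{}

Let $R$ be a reduced root system spanning a Euclidean space $V$, with
simple roots $\al_1,\dots,\al_r$. Define $\om_i$ by
$(\om_i,\al_j)=\delta_{ij}$ and put
$$
C=\sum\R_{\ge0}\,\om_i\,,\qquad C^*=\sum\R_{\ge0}\,\al_i\,,\qquad
\varpi=\sum\om_i\,.
$$
Note that $(\al_i,\varpi)=1$ and $(\om_i,\varpi)>0$. The dominance
order is defined by
$$
x\ge y\quad\Leftrightarrow\quad x-y\in C^*
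\quad\Leftrightarrow\quad(\om_i,x-y)\ge0\ \text{ for all }i\,.
$$
The word \emph{increasing} will mean weakly increasing for this order.

Call a kernel $K(\la,x)\ge0$ \emph{monotone} if
\begin{equation}
K(\la,x)\,K(\mu,y)\ge K(\la,y)\,K(\mu,x)
\label{four}
\end{equation}
whenever one of the vectors $\la-\mu$, $x-y$ lies in $C$ and the
other in $C^*$. This property is preserved by pointwise limits and by
multiplication by positive functions of $\la$ alone or of $x$ alone.

\subsection{}\label{facts}

Fix multiplicities $k_\al>0$, invariant under the Weyl group, and set
$$
\rho=\frac12\sum_{\al>0}k_\al\,\al\,,\qquad
\delta(x)=\prod_{\al>0}\Big(2\sinh\frac{(\al,x)}2\Big)^{k_\al}\,.
$$
We need the following known properties of the Heckman--Opdam function
$F_\la(x)$. It is real analytic and positive on $V\times V$, and
$F_\la(0)=1$, see \cite{Op,Sch}. In the interior $C^\circ$ of the
chamber it satisfies \cite{HS}
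\begin{equation}
\big(\tfrac12\Delta-U\big)\,\delta F_\la=\tfrac12|\la|^2\,\delta F_\la\,,
\qquad
U(x)=\sum_{\al>0}\frac{k_\al(k_\al-1)\,|\al|^2}{8\sinh^2\frac{(\al,x)}2}\,.
\label{Schr}
\end{equation}
For fixed $\la\in C$ one has, uniformly in $x\in C$,
\begin{equation}
F_\la(x)\asymp e^{(\la-\rho,x)}
\prod_{\al>0,\ (\al,\la)=0}\big(1+(\al,x)\big)\,,
\label{est}
\end{equation}
see \cite{Sch,NPP}. Finally, if $\la\in C^\circ$ is \emph{generic}, that
is, avoids a certain countable family of hyperplanes, then the
Harish-Chandra expansion \cite{HS} gives
\begin{equation}
e^{(\rho-\la,x)}F_\la(x)\to c(\la)>0\,,\qquad
\min_i\,(\al_i,x)\to\infty\,.
\label{HC}
\end{equation}

For $R=A_{n-1}$, let $P_\kappa$ be the monic Jack polynomial in $n$
variables whose parameter in the notation of \cite{M} is $1/k$. If the
bar denotes the projection of $\R^n$ onto the hyperplane
$V=\{\sum x_i=0\}$, then \cite{HS}
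\begin{equation}
\frac{P_\kappa(e^x)}{P_\kappa(1^n)}
=e^{|\kappa|\sum x_i/n}\,F_{\bar\kappa+\rho}(\bar x)\,.
\label{Jack}
\end{equation}

\subsection{}

We can now state the principal theorem.

\begin{Theorem}\label{T1}
If all $k_\al\ge1$, then the kernel $F_\la(x)$ is monotone on
$C\times C$.
\end{Theorem}

For $y=0$ this is the inequality studied in \cite{MN,MS}. For $\mu=0$
it is the limit form of the conjecture of \cite{CKS}, extended to all
reduced root systems:

\begin{Corollary}\label{C1}
If all $k_\al\ge1$ and $\la\in C$, then $F_\la(x)/F_0(x)$ is an
increasing function of $x\in C$.
\end{Corollary}

By \eqref{Jack}, the two alternatives in \eqref{four} also give

\begin{Corollary}\label{C2}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] If $z,v\in\R_{>0}^n$ have weakly decreasing coordinates and
satisfy \eqref{zv}, then \eqref{maj} holds for all partitions
$\kappa\ge\nu$ of the same size with at most $n$ parts.
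\item[(ii)] If $\nu$ and $\kappa-\nu$ are partitions with at most $n$
parts, then $P_\kappa(e^x)/P_\nu(e^x)$ is Schur-convex in $x\in\R^n$.
\end{enumerate}
\end{Corollary}

Taking $k=1$ in Theorem \ref{T1}, one obtains the analogous
statements for the Weyl characters of any semisimple group.

\subsection{}

The proof of Theorem \ref{T1} takes three steps: we compare measures,
then establish monotonicity for a finite Gaussian chain, and then pass
to a limit. Until the last step, $D$ stands for either $C$ or $V$.

A $C^1$ vector field $b$ on $V$ is called \emph{cooperative} if
$$
(\om_i,\partial_{\al_j}b)\ge0\quad\text{on }D\,,\qquad i\ne j\,.
$$
This is the Kamke condition \cite{Sm} for the cone $C^*$. Given a
continuous path $w$ with $w_0=0$, we consider continuous paths $Y$ in $D$
such that
\begin{equation}
Y_s=Y_0+w_s+\int_0^sb(Y_u)\,du+\sum_i\ell_i(s)\,\al_i\,.
\label{Sk}
\end{equation}
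If $D=C$, the function $\ell_i$ is continuous, nondecreasing, starts at
$0$, and grows only when $(\al_i,Y_s)=0$. If $D=V$, we put $\ell_i=0$.

\begin{Lemma}\label{L1}
Let $b$ be cooperative, and let $b'$ be a continuous vector field with
$b'\ge b$ on $D$. Let $Y$ and $Y'$ solve \eqref{Sk} for $b$ and $b'$,
respectively, with the same $w$ and the same starting point. Then
$Y'_s\ge Y_s$ for all $s$.
\end{Lemma}

\begin{proof}
Fix $T$. Let $L$ be a Lipschitz constant of $b$ on a ball containing
all points $Y'_s+u\varpi$ with $s\le T$ and $0\le u\le1$. Choose $M$ so
that $M(\om_i,\varpi)>L\,|\om_i|\,|\varpi|$ for all $i$. For
$0<\ep<e^{-MT}$ put
$$
Z_s=Y'_s-Y_s+\ep e^{Ms}\varpi\,.
$$
It suffices to show that all $(\om_i,Z_s)$ remain positive on $[0,T]$.
Suppose not, and let $\tau>0$ be the first time at which one of them,
say the $i$th, vanishes. Then
$$
Z_\tau=\sum_{j\ne i}c_j\,\al_j\,,\qquad c_j\ge0\,.
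$$
Hence $(\al_i,Z_\tau)\le0$, which gives
$(\al_i,Y_\tau)>(\al_i,Y'_\tau)$. It follows that $\ell_i$ is constant
near $\tau$.

The points $Y_\tau$ and $Y_\tau+Z_\tau=Y'_\tau+\ep e^{M\tau}\varpi$ lie
in $D$, and so does the segment joining them. Since $b$ is cooperative,
$(\om_i,b(Y_\tau+Z_\tau))\ge(\om_i,b(Y_\tau))$. Therefore
$$
\big(\om_i,\,b'(Y'_\tau)-b(Y_\tau)\big)\ge
\big(\om_i,\,b(Y'_\tau)-b(Y_\tau+Z_\tau)\big)\ge
-\ep e^{M\tau}L\,|\om_i|\,|\varpi|\,.
$$
Thus, near $\tau$, the function $(\om_i,Z_s)$ is the sum of the
nondecreasing function $\ell'_i$ and a $C^1$ function with positive
derivative. It cannot be positive before $\tau$ and zero at $\tau$.
\end{proof}

\subsection{}

Let $\Kc$ be the set of concave functions $S\in C^2(V)$ with bounded
Hessian such that $\nabla S$ is cooperative, that is,
\begin{equation}
\partial_{\om_i}\partial_{\al_j}S\ge0\quad\text{on }D\,,\qquad i\ne j\,.
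\label{K}
\end{equation}
This is a convex cone. It contains the linear functions and $-|y|^2$.
We call $S$ strongly concave if $S+\gamma|y|^2$ is concave for some
$\gamma>0$.

\begin{Lemma}\label{L2}
Let $S\in\Kc$ be strongly concave, and let $m_a$ be the probability
measure on $D$ with density proportional to $e^{S(y)+(a,y)}$. If
$a'\ge a$, then there are random vectors $Y'\ge Y$ with laws $m_{a'}$
and $m_a$.
\end{Lemma}

\begin{proof}
Take $b=\nabla S+a$ and $w=\sqrt2\,B$, where $B$ is a standard Brownian
motion in $V$. Since $D$ is convex and $b$ is Lipschitz, the equation
\eqref{Sk} has a unique strong solution \cite{T}. It is a gradient
diffusion with normal reflection, and $m_a$ is its invariant measure.

Let $Y$ and $\widetilde Y$ be two solutions with the same $w$. The
reflection terms can only decrease $|Y-\widetilde Y|^2$, because
$(\al_i,Y-\widetilde Y)\le0$ whenever $\ell_i$ grows, and
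symmetrically for $\widetilde Y$. So, by strong concavity,
$|Y_s-\widetilde Y_s|$ decays exponentially. Hence the law of $Y_s$
tends to $m_a$ from any starting point.

Now run the processes for $a$ and $a'$ from one point with the same
$w$. By Lemma \ref{L1}, $Y'_s\ge Y_s$. The laws of the pairs
$(Y'_s,Y_s)$ are tight, and any of their limit points as $s\to\infty$ is
the required coupling.
\end{proof}

Fix $h>0$ and define
$$
\Hs S(x)=\log\int_D\exp\Big(S(y)-\frac{|y-x|^2}{2h}\Big)\,dy\,,
\qquad x\in V\,.
$$

\begin{Lemma}\label{L3}
The operation $\Hs$ takes $\Kc$ to $\Kc$.
\end{Lemma}

\begin{proof}
Let $\E_x$ refer to the probability measure proportional to the
integrand. It is the measure $m_{x/h}$ of Lemma \ref{L2} for the function
$S-|y|^2/2h$. The function $\Hs S$ is smooth, and it is concave by
Pr\'ekopa's theorem \cite{P}. Its Hessian
$h^{-2}\,\mathrm{Cov}_x(y)-h^{-1}$ is therefore bounded. Finally,
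$$
\partial_{\om_i}\Hs S(x)=\frac{\E_x(\om_i,y)-(\om_i,x)}h\,.
$$
When $x$ moves in the direction $\al_j$ with $j\ne i$, the first term
does not decrease by Lemma \ref{L2}, and the second is constant.
\end{proof}

\subsection{}\label{chain}

For the second step, take $S_1,\dots,S_N\in\Kc$, at least one of them
strongly concave, and consider the integral
\begin{multline}
\Phi(a,b)=\int_{D^N}\exp\Big((a,y_1)+(b,y_N)\\
+\sum_{m=1}^NS_m(y_m)-\sum_{m=1}^{N-1}\frac{|y_{m+1}-y_m|^2}{2h}\Big)
\,dy_1\cdots dy_N\,.
\label{Phi}
\end{multline}
The exponent is strongly concave on $V^N$, so the integral converges
for all $a,b\in V$.

\begin{Proposition}\label{P2}
The kernel $\Phi$ is monotone on $V\times V$.
\end{Proposition}

\begin{proof}
Reversing the order of $y_1,\dots,y_N$ exchanges $a$ with $b$ and
preserves the hypotheses. Hence only one of the two alternatives in
\eqref{four} needs to be checked. It suffices to prove that
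\begin{equation}
\frac{d}{du}\Big|_{u=0}\log\Phi(a,b+u\,\om_i)=\E\,(\om_i,y_N)
\label{mean}
\end{equation}
is increasing in $a$, where the expectation refers to the normalized
integrand. Indeed, integrating this along a segment with direction
$b-b'\in C$, we find that $\Phi(a,b)/\Phi(a,b')$ is increasing in $a$.

Put
$$
G_N=S_N+(b,\,\cdot\,)\,,\qquad G_m=S_m+\Hs G_{m+1}\,.
$$
These functions do not depend on $a$, and they lie in $\Kc$ by Lemma
\ref{L3}. The exponent in \eqref{Phi} stays concave after adding
$\gamma|y_1|^2$ with small $\gamma>0$. So $G_1$ is strongly concave, again by
Pr\'ekopa's theorem.

The sequence $y_1,\dots,y_N$ is a Markov chain in $D$. The density of
$y_1$ is proportional to $e^{G_1(y)+(a,y)}$, and the density of
$y_{m+1}$ given $y_m$ is proportional to
$$
\exp\Big(G_{m+1}(y)-\frac{|y|^2}{2h}+\frac{(y_m,y)}h\Big)\,.
$$
By Lemma \ref{L2}, each transition operator takes bounded increasing
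functions to bounded increasing functions. By the same lemma, the mean
of such a function of $y_1$ is increasing in $a$. Thus $\E f(y_N)$ is
increasing in $a$ for every bounded increasing Borel function $f$.
Applying this to truncations of $(\om_i,\,\cdot\,)$ shows that
\eqref{mean} is increasing.
\end{proof}

\subsection{}\label{pot}

Let $D=C$ and $k_\al\ge1$. The potential in \eqref{Schr} has the form
$\sum_{\al>0}u_\al((\al,x))$, where $u_\al$ depends only on the Weyl
group orbit of $\al$. Since
$\sinh^{-2}(s/2)=4\sum_{m\ge1}m\,e^{-ms}$, each $u=u_\al$ satisfies
\begin{equation}
u\ge0\,,\quad u'\le0\,,\quad u''\ge0\,,\quad u'''\le0
\label{cm}
\end{equation}
on $(0,\infty)$. This is where the assumption $k_\al\ge1$ enters.

For $\eta>0$, replace $u_\al$ on $(-\infty,\eta]$ by its quadratic
Taylor polynomial at $\eta$. The new function $u_{\al,\eta}\in C^2(\R)$
is nonnegative and convex, and its second derivative is bounded and
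nonincreasing. Let $U_\eta$ be the corresponding potential. We claim
that
\begin{equation}
-U_\eta\in\Kc\,.
\label{UK}
\end{equation}
Only \eqref{K} needs a proof. For $i\ne j$ we have
$$
\partial_{\om_i}\partial_{\al_j}U_\eta(x)=
\sum_{\al>0}(\al,\om_i)\,(\al,\al_j)\,u''_{\al,\eta}((\al,x))\,.
$$
The term $\al=\al_j$ vanishes. The simple reflection $s_j$ permutes the
other positive roots, preserves $(\al,\om_i)\ge0$, and changes the sign
of $(\al,\al_j)$. If $(\al,\al_j)>0$ and $x\in C$, then
$(\al,x)\ge(s_j\al,x)$. Hence the terms $\al$ and $s_j\al$ have a
nonpositive sum, and \eqref{UK} follows.

\subsection{}\label{FK}

Let $X_s=x+B_s+s\la$, and for $\la\in C^\circ$ and $x\in D^\circ$ put
\begin{equation}
\Psi_\la(x)=e^{(\la,x)}\,
\E\Big[\exp\Big(-\int_0^\infty U(X_s)\,ds\Big)\,;\
X_s\in D\text{ for all }s\Big]\,.
\label{Psi}
\end{equation}
Up to a null event, a path that stays in $D$ stays in $D^\circ$.

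Apply Proposition \ref{P2} with $N\ge2$ and
$$
S_1=-hU_\eta-\frac{|y|^2}{2h}\,,\qquad S_2=\dots=S_N=-hU_\eta\,,
$$
which is allowed by \eqref{UK}. Completing the squares, we see that
$\Phi(x/h,\la)$ equals
$(2\pi h)^{Nr/2}\exp\big(|x|^2/2h+Nh|\la|^2/2\big)$ times
\begin{equation}
e^{(\la,x)}\,\E\Big[\exp\Big(-h\sum_{m=1}^NU_\eta(X_{mh})\Big)\,;\
X_h,X_{2h},\dots,X_{Nh}\in D\Big]\,.
\label{disc}
\end{equation}
So \eqref{disc} is a monotone kernel. Put $h=T/N$ and let $N\to\infty$
along powers of $2$. Then let $\eta\to0$, and finally $T\to\infty$. The
integrands lie in $[0,1]$ and converge almost surely at each stage.
Hence $\Psi_\la(x)$ is monotone on $C^\circ\times D^\circ$.

It remains to identify $\Psi_\la$. For $k=1$ the formula we need is the
well-known one for the probability of staying in a Weyl chamber, see
\cite{BBO}. In general, take a generic $\la\in C^\circ$ and put
$$
g(x)=e^{-(\la,x)}\,\delta(x)\,F_\la(x)\,.
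$$
This function is continuous on $C$ and vanishes on the walls. It is
bounded, by \eqref{est} and the inequality $\delta(x)\le e^{(\rho,x)}$.
By \eqref{Schr}, it satisfies
$\frac12\Delta g+\partial_\la g=Ug$ in $C^\circ$. Since $U\ge0$, It\^o's
formula and optional stopping give
$$
g(x)=\E\Big[g(X_T)\exp\Big(-\int_0^TU(X_s)\,ds\Big)\,;\
X_s\in C^\circ\text{ for }s\le T\Big]\,.
$$
As $T\to\infty$, all $(\al_i,X_T)$ tend to infinity almost surely, and
$g(X_T)\to c(\la)$ by \eqref{HC}. Therefore
$$
\delta(x)\,F_\la(x)=c(\la)\,\Psi_\la(x)\,.
$$
This proves \eqref{four} for $F$ when $x,y\in C^\circ$ and
$\la,\mu\in C^\circ$ are generic. An arbitrary quadruple is brought to
this position by adding one small vector from $C^\circ$ to both $\la$
and $\mu$, and another to both $x$ and $y$. By continuity, Theorem
\ref{T1} follows.

\subsection{}

Neither the cones nor the range of $k$ can be enlarged.

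\begin{Theorem}\label{T2}
\begin{enumerate}
\item[(i)] If $\la,\mu\in C$ and $F_\la/F_\mu$ is increasing on $C$,
then $\la-\mu\in C$.
\item[(ii)] If $z,v\in\R^n_{>0}$ have weakly decreasing coordinates and
the Jack polynomials satisfy \eqref{maj} for all $\kappa\ge\nu$, then
\eqref{zv} holds.
\item[(iii)] Corollary \ref{C2}(i) is false for every $0<k<1$ and every
$n\ge3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For small $\ep>0$, the points $s(\varpi+\ep\al_j)\ge s\varpi$ lie in
$C$. Compare the values of $F_\la/F_\mu$ there and let $s\to\infty$. By
\eqref{est} we get $(\la-\mu,\al_j)\ge0$, which is (i).

The monomial expansion of $P_\kappa$ is unitriangular with nonnegative
coefficients \cite{M}. So $z^\kappa\le P_\kappa(z)\le P_\kappa(1^n)\,z^\kappa$,
and likewise for $v$. By the evaluation formula \cite{M},
$P_{N\kappa}(1^n)$ grows polynomially in $N$. Take $\nu$ with $n$
distinct positive parts, and obtain $\kappa$ from it by moving a box from
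row $i+1$ to row $i$. Applying \eqref{maj} to $N\kappa\ge N\nu$ and
letting $N\to\infty$ gives $z_i/v_i\ge z_{i+1}/v_{i+1}$, which is (ii).

In three variables, the Laplace--Beltrami recursion gives
\begin{align*}
P_{32}&=m_{32}+\frac{2k}{1+k}\,m_{311}+\frac{k(3+5k)}{(1+k)^2}\,m_{221}\,,\\
P_{311}&=m_{311}+\frac{2k}{1+k}\,m_{221}\,.
\end{align*}
At the point $(s,1,1)$, the functions $m_{32}$, $m_{311}$, $m_{221}$
equal $2s^3+2s^2+2$, $s^3+2s$, and $2s^2+s$. Hence, as $s\to\infty$,
$$
\frac{P_{32}(s,1,1)}{P_{311}(s,1,1)}=\frac{2+4k}{1+k}
\Big(1+\frac{1-k}{1+k}\,\frac1s+O(s^{-2})\Big)\,.
$$
For $k<1$ this rational function is eventually strictly decreasing. So
\eqref{maj} fails for $z=(2s,1,1)$ and $v=(s,1,1)$ with large $s$. For
$n>3$, append to both $z$ and $v$ the same sufficiently small positive
coordinates.
\end{proof}

\section{Whittaker functions}

\subsection{}

Now let $D=V$, and define $\Psi_\la$ by \eqref{Psi} with the Toda
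potential
$$
U(x)=\sum_ie^{-(\al_i,x)}\,.
$$
Baudoin and O'Connell \cite{BO} showed that this is the class one
Whittaker function, up to a positive factor depending on $\la$.

\begin{Theorem}\label{T3}
The Whittaker kernel $\Psi_\la(x)$ is monotone on $C^\circ\times V$.
Moreover, $\log\Psi_\la$ is concave and satisfies \eqref{K} on $V$.
\end{Theorem}

\begin{proof}
The function $u(s)=e^{-s}$ satisfies \eqref{cm} on all of $\R$. Define
$u_\eta$ and $U_\eta$ as in Section \ref{pot}, now for any $\eta\in\R$.
For $i\ne j$,
$$
\partial_{\om_i}\partial_{\al_j}U_\eta(x)
=(\al_i,\al_j)\,u_\eta''((\al_i,x))\le0\,,\qquad x\in V\,.
$$
So \eqref{UK} holds. The passage to the limit in Section \ref{FK}, with
$\eta\to-\infty$, proves the first claim.

In the notation of Section \ref{chain}, the logarithm of \eqref{disc}
differs by a constant from $\Hs(-hU_\eta+\Hs G_2)$, which lies in $\Kc$.
Both concavity and \eqref{K} can be written as inequalities for finite
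differences. Hence they pass to the smooth limit $\log\Psi_\la$.
\end{proof}

For $GL_n$, the usual Whittaker function of $x\in\R^n$ is
$$
\psi_\la(x)=e^{\sum\la_i\sum x_i/n}\,\Psi_{\bar\la}(\bar x)
\prod_{i<j}\Gamma(\la_i-\la_j)\,.
$$
It extends to a smooth positive function on $\R^n\times\R^n$, symmetric
in $\la$, see \cite{BO,OC}. So Theorem \ref{T3} holds for it on the
closed chamber. In particular, $\psi_\la(x)/\psi_0(x)$ is Schur-convex
in $x$. This is the Whittaker limit of the conjecture of \cite{CKS}.

\subsection{}

Let $W_1,\dots,W_n$ be independent Brownian motions with drifts
$\la_1,\dots,\la_n$. The partition function of the O'Connell--Yor
polymer is
$$
Z^\la(T)=\int_{0=s_0<s_1<\dots<s_n=T}
\exp\sum_{i=1}^n\big(W_i(s_i)-W_i(s_{i-1})\big)\,ds_1\cdots ds_{n-1}\,.
$$

\begin{Corollary}
If $\la$ majorizes $\mu$, then $Z^\la(T)$ stochastically dominates
$Z^\mu(T)$ for every $T>0$.
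\end{Corollary}

\begin{proof}
Let $Y^\la_s\in\R^n$ be the vector whose first $j$ coordinates add up to
the logarithm of the partition function of $j$ nonintersecting paths
at time $s$. Its first coordinate is $\log Z^\la(s)$. By O'Connell's
theorem \cite{OC}, for $s>0$ it is a diffusion with generator
$\frac12\Delta+(b^\la,\nabla)$, where $b^\la=\nabla\log\psi_\la$.

By Theorem \ref{T3}, the field $b^\mu$ is cooperative. Taking
$x=y+\ep\om_i$ in \eqref{four} gives $b^\la\ge b^\mu$. The components of
both fields along $(1,\dots,1)$ equal the same constant, so that
direction can be ignored. If $Y^\la$ and $Y^\mu$ are built from the same
driftless Brownian motions, then $|Y^\la_s-Y^\mu_s|\le As$, where $A$
depends only on $n$ and $\la-\mu$.

Fix $s<T$ and run three diffusions on $[s,T]$ with a common independent
noise: $Y$ with drift $b^\mu$ from $Y_s^\mu$, then $Y'$ with drift
$b^\la$ from $Y_s^\mu$, and $Y''$ with drift $b^\la$ from $Y_s^\la$.
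Since $\log\psi$ is concave, none of them explodes and
$|Y''_T-Y'_T|\le As$. By Lemma \ref{L1}, $Y'_T\ge Y_T$. Comparing the
first coordinates, we see that $\log Z^\la(T)+As$ stochastically
dominates $\log Z^\mu(T)$. Now let $s\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
R.~Ait-Haddou and M.-L.~Mazure,
\emph{The fundamental blossoming inequality in Chebyshev spaces. I:
Applications to Schur functions},
Found. Comput. Math. \textbf{18} (2018).

\bibitem{BO}
F.~Baudoin and N.~O'Connell,
\emph{Exponential functionals of Brownian motion and class-one
Whittaker functions},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{47} (2011).

\bibitem{BBO}
P.~Biane, P.~Bougerol, and N.~O'Connell,
\emph{Littelmann paths and Brownian paths},
Duke Math. J. \textbf{130} (2005).

\bibitem{BC}
A.~Borodin and I.~Corwin,
\emph{Macdonald processes},
Probab. Theory Related Fields \textbf{158} (2014).

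\bibitem{BG}
A.~Borodin and V.~Gorin,
\emph{General $\beta$-Jacobi corners process and the Gaussian free field},
Comm. Pure Appl. Math. \textbf{68} (2015).

\bibitem{BL}
H.~Brascamp and E.~Lieb,
\emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler
theorems, including inequalities for log concave functions, and with an
application to the diffusion equation},
J. Funct. Anal. \textbf{22} (1976).

\bibitem{CKS}
H.~Chen, A.~Khare, and S.~Sahi,
\emph{Majorization via positivity of Jack and Macdonald polynomial
differences}, arXiv:2509.19649.

\bibitem{CGS}
A.~Cuttler, C.~Greene, and M.~Skandera,
\emph{Inequalities for symmetric means},
European J. Combin. \textbf{32} (2011).

\bibitem{HS}
G.~Heckman and H.~Schlichtkrull,
\emph{Harmonic analysis and special functions on symmetric spaces},
Academic Press, 1994.

\bibitem{HP}
I.~Herbst and L.~Pitt,
\emph{Diffusion equation techniques in stochastic monotonicity and
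positive correlations},
Probab. Theory Related Fields \textbf{87} (1991).

\bibitem{Ho}
R.~Holley,
\emph{Remarks on the FKG inequalities},
Comm. Math. Phys. \textbf{36} (1974).

\bibitem{KT}
A.~Khare and T.~Tao,
\emph{On the sign patterns of entrywise positivity preservers in fixed
dimension}, Amer. J. Math. \textbf{143} (2021).

\bibitem{M}
I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MN}
C.~McSwiggen and J.~Novak,
\emph{Majorization and spherical functions},
Int. Math. Res. Not. (2022), arXiv:2006.08541.

\bibitem{MS}
C.~McSwiggen and S.~Sahi,
\emph{Majorization inequalities from logarithmic convexity},
arXiv:2605.12680.

\bibitem{NPP}
E.~K.~Narayanan, A.~Pasquale, and S.~Pusti,
\emph{Asymptotics of Harish-Chandra expansions, bounded hypergeometric
functions associated with root systems, and applications},
Adv. Math. \textbf{252} (2014).

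\bibitem{OC}
N.~O'Connell,
\emph{Directed polymers and the quantum Toda lattice},
Ann. Probab. \textbf{40} (2012).

\bibitem{Op}
E.~Opdam,
\emph{Harmonic analysis for certain representations of graded Hecke
algebras}, Acta Math. \textbf{175} (1995).

\bibitem{P}
A.~Pr\'ekopa,
\emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973).

\bibitem{Sch}
B.~Schapira,
\emph{Contributions to the hypergeometric function theory of Heckman
and Opdam: sharp estimates, Schwartz space, heat kernel},
Geom. Funct. Anal. \textbf{18} (2008).

\bibitem{Sm}
H.~L.~Smith,
\emph{Monotone dynamical systems}, Amer. Math. Soc., 1995.

\bibitem{Sra}
S.~Sra,
\emph{On inequalities for normalized Schur functions},
European J. Combin. \textbf{51} (2016).

\bibitem{T}
H.~Tanaka,
\emph{Stochastic differential equations with reflecting boundary
condition in convex regions},
Hiroshima Math. J. \textbf{9} (1979).

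\end{thebibliography}

\end{document}
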